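\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Dfn}{Definition}[section]
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Notation}{Additional notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Sharp local quantization rates and the failure of the equal-inertia conjecture in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

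\begin{document}
\maketitle

\begin{abstract}
For an absolutely continuous probability on $\R^d$, the Voronoi cells of an $n$-optimal $L^r$-codebook are known to have, locally, probability of order $n^{-1}$ and inertia of order $n^{-(1+r/d)}$. Exact equivalents have been conjectured for both quantities. We prove them for averages over balls containing a number of cells which tends to infinity arbitrarily slowly. In the Euclidean plane, for Lipschitz densities, they hold locally for all but $O(n^{1/2}\log n)$ cells. They do not hold for every cell: for each $r>0$ and each positive $C^2$ density on the plane with the usual moment condition, including the normal densities, at least $cn^{1/4}(\log n)^{-1/2}$ cells in a fixed disc violate both conjectures by a fixed relative amount.
\end{abstract}

\noindent\emph{Keywords:} vector quantization, Gersho's conjecture, inertia of Voronoi cells, dislocations.

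\section{Introduction}

To quantize a random vector is to approximate it by one with finitely many values, as is done in signal compression and in numerical integration (see \cite{GL}). Let $r>0$, and let $P=h\lambda^d$ be a probability on $(\R^d,\|\cdot\|)$ with a finite moment of some order greater than $r$. These assumptions are in force throughout. The $n$th quantization error is given by
\[
e_{n,r}^r=\min\Bigl\{\int d(x,\alpha)^r\,dP(x)\Bigm|\alpha\subset\R^d,\ \card\alpha\le n\Bigr\}.
\]
For each $n$ we fix an arbitrary optimal codebook $\alpha_n$; it has $n$ points. We also fix a Borel partition $(V_{n,a})_{a\in\alpha_n}$ of $\R^d$ with $V_{n,a}$ contained in the Voronoi cell $W(a|\alpha_n)=\{x\mid\|x-a\|=d(x,\alpha_n)\}$. With $Z=\int h^{d/(r+d)}d\lambda^d$, Zador's theorem and the empirical measure theorem state that
\begin{equation}\label{zador}
n^{r/d}e_{n,r}^r\to QZ^{1+r/d},\qquad
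\frac1n\sum_{a\in\alpha_n}\delta_a\to Z^{-1}h^{d/(r+d)}\lambda^d\quad\text{weakly},
\end{equation}
where $Q>0$ depends only on $r$ and the norm (\cite[Theorems 6.2 and 7.5]{GL}, \cite{DGLP}).

We are interested in the normalized inertia and the normalized probability of a cell,
\[
I_n(a)=\frac{n}{e_{n,r}^r}\int_{V_{n,a}}\|x-a\|^r\,dP(x),\qquad
P_n(a)=\frac{nP(V_{n,a})}{Z\,h(a)^{r/(r+d)}}.
\]
It has been conjectured that
\begin{equation}\label{conj}
I_n(a)\to1\qquad\text{and}\qquad P_n(a)\to1,\qquad a\in\alpha_n.
\end{equation}
The first statement goes back to Gersho \cite{Ge}. Both are formulated by Graf, Luschgy and Pag\`es \cite[(1.3) and (1.5)]{GLP}, whose main result is that, for a large class of densities, $I_n(a)$ and $P_n(a)$ are bounded above and away from $0$ for the cells meeting a compact subset of the interior of the support. Zhu \cite{Zhu} obtained such bounds on the inertia for Ahlfors--David measures. The limits \eqref{conj} are known for classes of one-dimensional distributions \cite{FP,DFP}. In higher dimension, equidistribution is known over fixed sets (Gruber \cite{Gr04}, Kloeckner \cite{Kl}). In dimension two, all but $o(n)$ cells are almost regular hexagons \cite{Gr01,Gr04}; for the uniform measure on the hexagonal torus, Tisdell, Choksi and Lu \cite{TCL} bound the number of nonhexagonal cells by $O(n^{1/4})$.

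We prove the following, locally in any open set where $h$ is positive and continuous.
\begin{itemize}
\item For all $d$, $r$ and norms, \eqref{conj} holds on average over every small ball whose radius is large compared with $n^{-1/d}$ (Theorem~\ref{mean}).
\item In the Euclidean plane, if $h$ is Lipschitz, \eqref{conj} holds to any given accuracy with $O(n^{1/2}\log n)$ exceptions (Theorem~\ref{upper}).
\item In the Euclidean plane, if $h$ is $C^2$, both statements in \eqref{conj} are \emph{false} near every point where $\Delta\log h\ne0$ (Theorem~\ref{lower}). This is the main result. It applies to every nonsingular normal distribution.
\end{itemize}

Gersho already observed that a single smooth distortion of the hexagonal lattice can be asymptotically optimal only if $\log h$ is harmonic (\cite[Section IX]{Ge}; see the account in \cite{AI}). So one expects defects in the hexagonal pattern. This alone does not refute \eqref{conj}, because a pentagon or a heptagon can have exactly the predicted inertia or probability. Our proof does not examine the shape of the defects. It rests on two facts:
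\begin{itemize}
\item A cluster of defects around which the lattice fails to close up (a dislocation) must compress and dilate the surrounding hexagons. Either statement in \eqref{conj} forbids this.
\item A sparse cluster around which the lattice does close up can be erased, with a gain in distortion.
\end{itemize}

Section~\ref{s2} contains two preliminary estimates and Section~\ref{s3} treats averages. In Section~\ref{s4} we introduce the excess of a planar cell, construct comparison codebooks and bound the number of exceptional cells from above. Section~\ref{s5} bounds it from below.

\begin{Notation}
$B(x,s)$ is the open ball. The letters $c,C$ denote positive constants independent of $n$, and $A\approx B$ means $cB\le A\le CB$. The Euclidean plane is identified with $\C$, $|V|$ is the area of $V$, and $\partial=\frac12(\partial_1-i\partial_2)$, $\db=\frac12(\partial_1+i\partial_2)$.
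\end{Notation}

\section{Two basic estimates}\label{s2}

\subsection{The size of the cells}

We use the following result, \cite[Proposition 2.3]{GLP}:
\begin{equation}\label{diff}
e_{n,r}^r-e_{n+1,r}^r\approx n^{-(1+r/d)}.
\end{equation}
The next lemma is essentially contained in \cite[Section 5]{GLP}.

\begin{Lem}\label{delone}
Let $h$ be positive and continuous on an open set $U$, and let $K\subset U$ be compact. For large $n$, every $a\in\alpha_n$ whose cell meets $K$ satisfies
\[
W(a|\alpha_n)\subset B(a,Cn^{-1/d}),\qquad d(a,\alpha_n\setminus\{a\})\ge cn^{-1/d}.
\]
\end{Lem}

\begin{proof}
Let the closed $2s_0$-neighborhood of $K$ lie in $U$. Let $d(x,K)\le s_0$ and $s=\min(s_0,d(x,\alpha_n))$. Adding $x$ to $\alpha_n$ lowers the distance function on $B(x,s/4)$ from at least $3s/4$ to at most $s/4$. By \eqref{diff}, $s\le Cn^{-1/d}$. Since cells are star-shaped about their centers, the first claim follows. If $t=d(a,\alpha_n\setminus\{a\})$, deleting $a$ costs at most $\int_{W(a|\alpha_n)}((\|x-a\|+t)^r-\|x-a\|^r)\,dP$. Along a sequence with $t=o(n^{-1/d})$ this would be $o(n^{-(1+r/d)})$, contrary to \eqref{diff}.
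\end{proof}

\subsection{A moment inequality for polygons}

Let $\Lambda\subset\C$ be the hexagonal lattice of covolume $1$, with shortest vectors $\ell_j=(4/3)^{1/4}e^{ij\pi/3}$, $0\le j\le5$. Let $H$ be its Voronoi cell at $0$. Put
\[
I(V)=\int_V|x|^r\,dx,\qquad m(V)=\int_V|x|^{r-2}x^2\,dx\in\C .
\]
In the Euclidean plane $Q=I(H)$, by Fejes T\'oth's theorem on sums of moments \cite{FT,Gr99}. Set $\mu=rQ/2$ and $p=Q+\mu$. For $z=(z_j)$ close to a rotation of $(\ell_j)$, let $V(z)$ be the Voronoi cell of $0$ in $\{0,z_0,\dots,z_5\}$. Then $|V(z)|$, $I(V(z))$ and $m(V(z))$ are smooth in $z$.

The following is a version of the convexity argument of \cite{FT,Gr99}; inequalities of this form are used in \cite{BPT,BC}.

\begin{Lem}\label{poly}
There is $\kappa>0$ such that every convex $k$-gon $V$ with $0$ in its interior satisfies
\[
\ex(V):=I(V)-p|V|+\mu+\kappa(k-6)\ge0,
\]
with equality only for the rotations of $H$. For $z$ close to a rotation of $(\ell_j)$,
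\[
\ex(V(z))\approx\min_{|\xi|=1}\sum_j|z_j-\xi\ell_j|^2 .
\]
\end{Lem}

\begin{proof}
Let $G(s)=ps^2/2-s^{r+2}/(r+2)$. The integral of $p-|x|^r$ over a right triangle with acute angle $\theta$ at $0$ and adjacent leg $t$ is $\Gamma(t,\theta)=\int_0^\theta G(t/\cos\varphi)\,d\varphi$. As a function of $t$ it has a unique, nondegenerate maximum $g(\theta)$, at a point $t(\theta)$. The hypotenuse $s(\theta)=t(\theta)/\cos\theta$ satisfies
\[
p\,s(\theta)^{-r}=\int_0^1(\cos^2\theta+u^2\sin^2\theta)^{r/2}\,du .
\]
Thus $s^r>p$ and $s'>0$. Since $g'=G(s)$, we get $g''=s(p-s^r)s'<0$. Let $\theta_0=\pi/6$, and let $l$ be the tangent to $g$ at $\theta_0$. As $g(0+)=0$, the number $\kappa=2l(0)$ is positive. Moreover $12g(\theta_0)=\max_{A>0}(pA-QA^{1+r/2})=\mu$, attained at $A=1$.

Let $T$ be a triangle with angle $2\theta$ at $0$ and unequal sides through $0$. Let $T_*$ be the isosceles triangle with the same apex angle and area. We claim that $I(T)>I(T_*)$. The base of $T$ is longer, so the heights satisfy $t<t_*$. Let $\phi(s)$ and $\phi_*(s)$ be the angular measures of the sections of $T$ and $T_*$ by $\{|x|=s\}$. Then $\phi\le\phi_*$ for $s\le t_*$, and $\phi\ge\phi_*$ for $s\ge t_*/\cos\theta$. In between,
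\[
\phi'(s)\ge-\frac{2t}{s\sqrt{s^2-t^2}}>-\frac{2t_*}{s\sqrt{s^2-t_*^2}}=\phi_*'(s)\quad\text{a.e.}
\]
So $\phi-\phi_*$ changes sign once, from negative to positive. Since $\int(\phi-\phi_*)s\,ds=0$, the claim follows.

Cut $V$ into $k$ triangles with angles $2\theta_i$ at $0$. As $\sum\theta_i=\pi$,
\[
p|V|-I(V)\le2\sum g(\theta_i)\le2\sum l(\theta_i)=\mu+\kappa(k-6).
\]
Equality forces isosceles triangles with $\theta_i=\theta_0$ and height $t(\theta_0)$.

Finally, $V(z)$ splits into twelve right triangles with parameters $(t_i,\theta_i)$, and
\[
\ex(V(z))=\sum_i\bigl(l(\theta_i)-g(\theta_i)\bigr)+\sum_i\bigl(g(\theta_i)-\Gamma(t_i,\theta_i)\bigr)
\approx\sum_i\bigl((\theta_i-\theta_0)^2+(t_i-t(\theta_0))^2\bigr).
\]
These parameters are smooth, rotation-invariant functions of $z$. They determine linearly the lengths $|z_j|$ and the angles between consecutive $z_j$. This gives the last assertion.
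\end{proof}

\section{Sharp local quantization rates on average}\label{s3}

In this section the dimension and the norm are arbitrary. The proof is an exchange argument, in the spirit of \cite{Kl}, carried out on shrinking balls.

\begin{Thm}\label{mean}
Let $h$ be positive and continuous on an open set $U$, and let $K\subset U$ be compact. Let $s_n\to0$ with $n^{1/d}s_n\to\infty$, and put $A_n(x)=\alpha_n\cap B(x,s_n)$. Then, uniformly in $x\in K$,
\[
\nu_n(x):=\frac{\card A_n(x)}{n\lambda^d(B(x,s_n))}\to\frac{h(x)^{d/(r+d)}}{Z},\qquad
\frac{\sum_{a\in A_n(x)}I_n(a)}{\card A_n(x)}\to1,\qquad
\frac{\sum_{a\in A_n(x)}P_n(a)}{\card A_n(x)}\to1 .
\]
\end{Thm}

\begin{proof}
It suffices to argue along subsequences, with centers $x_n\to x\in K$. Let $y_n\to x$ be such that $B=B(x_n,s_n)$ and $B'=B(y_n,s_n)$ are disjoint, and let $v$ be their common volume. By Lemma~\ref{delone}, only $o(nv)$ cells meet their boundaries, and we may assume that
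\[
\nu_n(x_n)\to\nu\in(0,\infty),\qquad n^{r/d}v^{-1}\int_Bd(y,\alpha_n)^r\,dy\to J,
\]
with corresponding limits $\nu',J'$ for $B'$. Zador's theorem for the uniform distribution on a ball gives $J\ge Q\nu^{-r/d}$ and $J'\ge Q\nu'^{-r/d}$.

Remove the $(\nu+\nu'+o(1))nv$ points whose cells lie in $B\cup B'$. Put half of them into each ball, as an optimal codebook for its uniform distribution. The distance function does not increase outside $B\cup B'$, and $h=h(x)+o(1)$ inside. Optimality of $\alpha_n$ yields
\[
J+J'\le2Q\bigl((\nu+\nu')/2\bigr)^{-r/d}.
\]
By strict convexity, $\nu=\nu'$ and $J=Q\nu^{-r/d}$.

Let $\nu_0=h(x)^{d/(r+d)}/Z$. By \eqref{zador}, the mean of $\nu_n$ over a fixed ball tends to the mean of $h^{d/(r+d)}/Z$ over that ball. Use balls which approach $x$ but do not contain it in their closure. A diagonal argument gives one sequence $y_n$ as above with $\nu'\ge\nu_0$ and another with $\nu'\le\nu_0$. Hence $\nu=\nu_0$. The two averages therefore tend to $h(x)J/(\nu_0QZ^{1+r/d})=1$ and $h(x)^{d/(r+d)}/(\nu_0Z)=1$.
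\end{proof}

\section{An upper bound for the number of exceptional cells in the plane}\label{s4}

From now on $d=2$ and the norm is Euclidean. The following theorem is proved at the end of the section.

\begin{Thm}\label{upper}
Let $h$ be positive and locally Lipschitz on an open set $U$, and let $K\subset U$ be compact. There is $C$ such that, for every $\ve\in(0,1)$ and all large $n$, all but at most $C\ve^{-2}n^{1/2}\log n$ points $a\in\alpha_n\cap K$ have a hexagonal cell and satisfy $|I_n(a)-1|<\ve$ and $|P_n(a)-1|<\ve$.
\end{Thm}

\subsection{The excess of a cell}

Fix $x_0\in U$ and take it as the origin. Put $f=(h/h(0))^{2/(r+2)}$. Choose $s_0$ such that the closure of $B(0,2s_0)$ lies in $U$ and $|f-1|\le1/100$ on it. We rescale by setting
\[
X=(L/s_0)\alpha_n,\qquad\rho(x)=f(s_0x/L),\qquad\Omega=B(0,L),\qquad\omega=L^{-1}\log L,
\]
where $L=L_n$ is defined by the condition
\begin{equation}\label{defL}
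\card(X\cap\Omega)=\int_\Omega\rho .
\end{equation}
By \eqref{zador}, $(L/s_0)^2\sim nh(0)^{2/(r+2)}/Z$. We always assume $L$ large. On $B(0,2L)$ the function $\rho$ is $C/L$-Lipschitz. For finite $Y\subset\C$ let
\[
F(Y)=\int d(x,Y)^r\rho(x)^{1+r/2}\,dx+\mu\card Y .
\]
The optimality of $\alpha_n$ and \eqref{diff} give
\begin{equation}\label{glob}
F(X)\le F(Y)+C|\card Y-n|\qquad\text{if }\card Y\ge n/2 .
\end{equation}

Call $Y$ \emph{admissible} if it agrees with $X$ outside $\Omega$ and, within $B(0,3L/2)$, its points are $c_0$-separated and $d(\cdot,Y)\le1/c_0$. We fix $c_0$ small enough for $X$ (Lemma~\ref{delone}) and for the sets built in Lemmas~\ref{real} and~\ref{count}, whose separation and covering constants depend only on those of $X$.

For admissible $Y$ and $a\in Y\cap B(0,5L/4)$, define the \emph{normalized cell} and the \emph{excess}
\[
V_a=\sqrt{\rho(a)}\,\bigl(W(a|Y)-a\bigr),\qquad
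E_Y(a)=\ex(V_a)+\kappa\sum_v\Bigl(2-\frac6{\deg v}\Bigr).
\]
Here $v$ runs through the vertices of $W(a|Y)$, and $\deg v\ge3$ is the number of cells at $v$. Thus $0\le E_Y(a)\le C$. Write $E_Y(G)=\sum_{a\in Y\cap G}E_Y(a)$ and $E=E_X$. Identifying points of $X$ with points of $\alpha_n$, we get from \eqref{zador}, uniformly on $X\cap\Omega$,
\begin{equation}\label{dict}
I_n(a)=I(V_a)/Q+o(1),\qquad P_n(a)=|V_a|+o(1).
\end{equation}

The normalized cells have boundedly many sides and lie between two fixed discs about $0$. If a sequence of such $k$-gons with $\ex\to0$ converges to a $k'$-gon $V$, then $k'\le k$ and $\ex(V)+\kappa(k-k')=0$. So $k=6$ and $V$ is a rotation of $H$. By Lemma~\ref{poly} we can therefore fix a small $E_0>0$ with the following property. If $E_Y(a)<E_0$, the cell of $a$ is a hexagon with vertices of degree $3$, and the six neighbors $a_j$ of $a$ satisfy
\begin{equation}\label{star}
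\sqrt{\rho(a)}\,(a_j-a)=\xi\ell_j+O(E_Y(a)^{1/2})\qquad\text{for some }|\xi|=1 .
\end{equation}
A point with $E_Y(a)\ge E_0$ is called a \emph{defect}. For all points, defects included,
\begin{equation}\label{half}
|I(V_a)-Q|+\bigl||V_a|-1\bigr|+|m(V_a)|\le CE_Y(a)^{1/2}.
\end{equation}

For a disc $B$ of radius $t$, let $B^+$ and $B^{++}$ be the concentric discs of radii $t+C_0$ and $t+C_0+10$. The constant $C_0$ is so large that an admissible change inside $B$ affects neither the distance function outside $B^+$, nor the cells centered outside $B^+$, nor the cells touching those.

\begin{Lem}
Let $B\subset\Omega$ be a disc of radius $t\ge1$, and let $Y$ be admissible with $Y\setminus B=X\setminus B$. Then
\begin{gather}
F(Y)-F(X)=E_Y(B^+)-E(B^+)+O(t^2/L),\label{ident}\\
\Bigl|\card(Y\cap B)-\int_B\rho\Bigr|\le Ct\bigl(1+E_Y(B)^{1/2}\bigr).\label{number}
\end{gather}
\end{Lem}

\begin{proof}
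Let $\angle_v$ be the interior angle of the cell at $v$. Since $\sum_v\angle_v=(k-2)\pi$,
\[
E_Y(a)=I(V_a)+\mu-p|V_a|+\frac{3\kappa}\pi\sum_v\Bigl(\angle_v-\frac{2\pi}{\deg v}\Bigr).
\]
The cells centered in $B^+$ tile the same region $G$ for $X$ and for $Y$. Sum over these cells. The angle terms cancel at vertices interior to $G$, and they are the same for $X$ and $Y$ on $\partial G$. Up to $O(t^2/L)$, the sums of $I(V_a)$ and of $|V_a|$ are $\int_Gd(\cdot,Y)^r\rho^{1+r/2}$ and $\int_G\rho$. This proves \eqref{ident}. For \eqref{number}, use $\sum_{a\in Y\cap B}|V_a|=\int_B\rho+O(t)$, \eqref{half} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Comparison codebooks}

Let $k_1,k_2$ be a basis of $2\pi$ times the dual lattice of $\Lambda$, and put $\be_j(x)=\exp(i\langle k_j,x\rangle)$. The pair $(\be_1,\be_2)$ identifies $\C/\Lambda$ with the product of two circles. For a pair $w=(w_1,w_2)$ of complex Lipschitz functions define
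\begin{gather*}
Y(w)=\{x\mid w_1(x),w_2(x)\in(0,\infty)\},\\
\beta(x)=\max_j\operatorname*{ess\,sup}_{B(x,6)}\bigl|\nabla w_j-i\sqrt\rho\,w_jk_j\bigr|,\qquad
\sigma(x)=\min\Bigl(1,\frac{\beta(x)}{\min_j|w_j(x)|}\Bigr),
\end{gather*}
with $\sigma=1$ at zeros of $w_1w_2$.

\begin{Lem}\label{real}
Let $B\subset\Omega$ be a disc of radius $t\ge1$, and let $w$ be Lipschitz on $B^{++}$. There is an admissible $Y$ with $Y\setminus B=X\setminus B$ and
\[
E_Y(B^+)\le C\int_{B^+}(\sigma^2+L^{-2})+Ct .
\]
The term $Ct$ can be omitted if $Y(w)$ agrees with $X$ on $B^{++}\setminus B$.
\end{Lem}

\begin{proof}
On a disc where $w_1w_2\ne0$ we can write $w_j/|w_j|=\be_j(\Psi)$ with $\Psi$ locally Lipschitz, and then $Y(w)=\Psi^{-1}(\Lambda)$. Put $Y_0=(X\setminus B)\cup(Y(w)\cap B)$, and fix a small absolute constant $\sigma_0$. Call $x$ regular if on $B(x,3)$ we have $w_1w_2\ne0$, $|\nabla\Psi-\sqrt\rho\,\Id|\le\sigma_0$ and $Y_0=Y(w)$. On such a disc $Y_0$ is a slightly distorted copy of $\Lambda$. In particular it is $1$-separated there and has a point within distance $1$ of $x$.

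Let $S$ be the set of nonregular points of $B$. Delete $Y_0\cap S$. Then add points of $S$ at distance at least $1$ from all points present, for as long as this is possible. The resulting set $Y$ is admissible: two of its points, not both outside $B$, are at distance at least $1$, and every point of $B$ is within distance $2$ of $Y$.

Let $a\in Y\cap B^+$ be such that $Y_0=Y(w)$ on $B(a,5)$. This excludes $O(t)$ points, and none under the additional assumption. Let $x\in B(a,1)\cap B^+$. We claim that
\[
E_Y(a)\le C(\sigma(x)^2+L^{-2}).
\]
This is trivial unless $\sigma(x)$ is small. In that case, since $|\nabla|w_j||\le\beta(x)$ on $B(x,6)$, we have $|w_j|\ge|w_j(x)|/2$ and hence $|\nabla\Psi-\sqrt\rho\,\Id|\le C\sigma(x)$ there. All points of $B(a,2)$ are then regular, so $Y=\Psi^{-1}(\Lambda)$ on $B(a,2)$. The claim follows from Lemma~\ref{poly}. Now integrate over $x$ and sum over $a$.
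\end{proof}

To control the zeros of $w$ we choose it at random, a variant of the averaged projection of Hardt, Kinderlehrer and Lin \cite{HKL}. Suppose that $\beta\le\bar\beta$ with $\bar\beta$ nonrandom, and that $\mathbb P(|w_j(x)|<\tau)\le C\tau^2$ for all $\tau>0$. Integrating the tail of $\sigma$ gives
\begin{equation}\label{random}
\mathbb E\,\sigma(x)^2\le C\bar\beta(x)^2\log\bigl(2+1/\bar\beta(x)\bigr).
\end{equation}

\begin{Lem}\label{count}
Let $B\subset\Omega$ be a disc of radius $t\ge\log L$, and let $N$ be an integer with $|N-\int_B\rho|\le C_1t^{3/2}$. There is an admissible $Y$ with $Y\setminus B=X\setminus B$ and
\[
|\card(Y\cap B)-N|\le Ct,\qquad E_Y(B^+)\le C(t+t^2\omega),
\]
where $C$ depends on $C_1$.
\end{Lem}

\begin{proof}
For $|\vartheta|\le1/100$, let $E^\vartheta$ denote the excess computed with $(1+\vartheta)\rho$ in place of $\rho$. Lemma~\ref{real} and \eqref{number} hold for this density with uniform constants. By Lemma~\ref{poly}, $E_Y(a)\le C(E_Y^\vartheta(a)+\vartheta^2)$.

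Take a partition of unity $(\chi_\nu)$ on $B^{++}$ of bounded overlap, with $\chi_\nu$ supported in $B(x_\nu,\sqrt L)$ and $|\nabla\chi_\nu|\le CL^{-1/2}$. Let the $c_\nu$ be independent and uniform in the unit disc, and put
\[
w_j(x)=\sum_\nu c_\nu\chi_\nu(x)\,\be_j\bigl(\sqrt{(1+\vartheta)\rho(x_\nu)}\,x\bigr).
\]
For the density $(1+\vartheta)\rho$ we have $\beta\le CL^{-1/2}$. The law of $w_j(x)$ has a bounded density, because some $\chi_\nu(x)\ge c$. By \eqref{random}, $\mathbb E\sigma^2\le C\omega$. So Lemma~\ref{real} and \eqref{number} provide sets $Y^\vartheta$ with
\[
E^\vartheta_{Y^\vartheta}(B^+)\le C(t+t^2\omega),\qquad
\card(Y^\vartheta\cap B)=(1+\vartheta)\int_B\rho+O(t^{3/2}+t^2\omega^{1/2}).
\]
Take $\vartheta=C_2(t^{-1/2}+\omega^{1/2})$ with $C_2$ large. Then $N$ lies between $\card(Y^{-\vartheta}\cap B)$ and $\card(Y^\vartheta\cap B)$, and both sets satisfy the required bound on the excess.

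Use $Y^\vartheta$ to the left of a vertical line and $Y^{-\vartheta}$ elsewhere, deleting the points of $B$ within distance $1$ of the line. This set is admissible, and its excess is at most the sum of the two excesses plus $Ct$. As the line crosses $B^+$ in unit steps, the cardinality changes by $O(t)$ at each step. One of the positions is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By \eqref{defL}, Lemma~\ref{count} applies with $B=\Omega$ and $N=\card(X\cap\Omega)$. With \eqref{glob} and \eqref{ident} it gives
\begin{equation}\label{total}
E(\Omega)\le CL^2\omega=CL\log L .
\end{equation}
For large $n$, every exceptional point in $\Omega$ has $E(a)\ge c\ve^2$, by \eqref{dict}, \eqref{half} and the choice of $E_0$. Since $L\approx n^{1/2}$, it remains to cover $K$ by finitely many discs $B(x_0,s_0)$.
\end{proof}

\section{The failure of the conjectures for individual cells}\label{s5}

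\begin{Thm}\label{lower}
Let $r>0$. Suppose that $h$ is positive and $C^2$ near a point $x_0$ of the Euclidean plane, and that $\Delta\log h(x_0)\ne0$. Then there are a disc $U_0$ about $x_0$ and $\ve_0>0$ with the following property. For every nonempty open $G\subset U_0$ there is $c>0$ such that, for all large $n$,
\[
\card\bigl\{a\in\alpha_n\cap G\bigm||I_n(a)-1|\ge\ve_0\ \text{and}\ |P_n(a)-1|\ge\ve_0\bigr\}\ge c\,\frac{n^{1/4}}{(\log n)^{1/2}} .
\]
\end{Thm}

\begin{Cor}
If $h$ is positive and $C^2$ on the whole plane, both statements in \eqref{conj} fail. They also fail pointwise: if $x\in W(a_{n,x}|\alpha_n)$, then for all $x$ in a dense $G_\delta$ subset of some disc, neither $I_n(a_{n,x})$ nor $P_n(a_{n,x})$ tends to $1$.
\end{Cor}

\begin{proof}
If $\log h$ were harmonic, $h$ would be subharmonic, and $1\ge\int_{B(0,s)}h\ge\pi s^2h(0)$ for all $s$. This is impossible, so the theorem applies. For each $N$, the interiors of the cells it provides at the levels $n\ge N$ form an open set which is dense in $U_0$. Apply Baire's theorem.
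\end{proof}

For the proof of the theorem we keep the setting of Section~\ref{s4}, with $s_0$ so small that $|\Delta\log h|\ge c$ on $B(0,2s_0)$. We put $U_0=B(0,s_0/2)$ and $\gamma=0.99$.

\subsection{Local minimality}

A local modification of $X$ usually changes the number of points. We first show that, at most places, this can be ignored.

\begin{Dfn}
A disc $B\subset B(0,L/2)$ of radius $t\in[1,L^{0.6}]$ is \emph{improvable} if $E(B^+)\le t$ and some admissible $Y$ with $Y\setminus B=X\setminus B$ satisfies
\[
E_Y(B^+)<E(B^+)-t^\gamma/\log L .
\]
\end{Dfn}

\begin{Lem}\label{few}
For large $L$ there is a set of at most $L^{0.1}$ points such that every improvable disc lies within distance $4L^{0.6}$ of one of them.
\end{Lem}

\begin{proof}
By \eqref{ident} and \eqref{number}, an improvement lowers $F$ by at least $t^\gamma/(2\log L)$ and changes the cardinality by $O(t^{3/2})$. Let $T\in[1,L^{0.6}]$ be a power of $2$, and let $J=\lceil(\log L)^4T^{0.03}\rceil$. Suppose that there are $J$ improvable discs with radii in $[T,2T]$ whose enlargements $B^+$ are disjoint. Perform all $J$ improvements. Their effects on $F$ add up, and the cardinality changes by some $k=O(t^{3/2})$, where now $t=J^{2/3}T\in[\log L,L^{0.7}]$.

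By \eqref{total}, some disc $B\subset\Omega\setminus B(0,3L/4)$ of radius $t$ has $E(B)\le Ct^2\omega\le Ct$. By \eqref{number}, Lemma~\ref{count} applies to $B$ with $N=\card(X\cap B)-k$. This further modification raises $F$ by at most $Ct$ and leaves $n+O(t)$ points in all. By \eqref{glob},
\[
JT^{0.99}/\log L\le CJ^{2/3}T,
\]
that is, $J\le C(\log L)^3T^{0.03}$. This is false for large $L$. Now take a maximal disjoint family for each $T$ and collect the centers.
\end{proof}

\subsection{A density bound for defects}

In a region away from the defects, the Delaunay polygons of $X$ are almost equilateral triangles, six around each point, by \eqref{star}. Map one of them affinely onto a triangle of $\Lambda$, preserving orientation, and continue across edges. This is consistent around each point of $X$. On a simply connected region it therefore defines a continuous, piecewise affine \emph{developing map} $\Phi$, with $\Phi^{-1}(\Lambda)=X$ there. It is unique up to $\Phi\mapsto\zeta\Phi+b$, where $\zeta^6=1$ and $b\in\Lambda$. On a triangle with vertex $a$,
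\begin{equation}\label{dev}
\dist\bigl(\nabla\Phi,\sqrt{\rho(a)}\,SO(2)\bigr)\le CE(a)^{1/2}.
\end{equation}

We shall use the rigidity theorem of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM}: on a bounded Lipschitz domain, every $\Phi\in H^1$ satisfies $\|\nabla\Phi-\xi\|_{L^2}\le C\|\dist(\nabla\Phi,SO(2))\|_{L^2}$ for some $\xi\in SO(2)$. The constant is the same for similar domains.

The next proposition is the heart of the proof. Its form, and the use of a blow-up to prove it, are modeled on the density bound of De Giorgi, Carriero and Leaci \cite{DCL} for free discontinuity problems.

\begin{Pro}\label{key}
There are $\delta,\ve>0$ such that the following holds for large $L$. Let $\cB\subset B(0,L/2)$ be a disc which contains no improvable disc, and suppose that
\begin{equation}\label{hyp}
\min\bigl(|I(V_a)/Q-1|,\ \bigl||V_a|-1\bigr|\bigr)\le\ve\qquad\text{for all }a\in X\cap\cB .
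\end{equation}
Then $E(B(a,s))>\delta s^\gamma$ for every defect $a$ of $X$ and every $s\in(0,L^{0.6}]$ with $B(a,s)\subset\cB$.
\end{Pro}

\begin{proof}
Fix a multiple $M$ of $12$ with $M^{1-\gamma}\ge24$. Let $q\ge6$ be a constant to be chosen at the end. Constants written $C$ do not depend on $q$, $\delta$ or $\ve$.

Suppose that the conclusion fails for some $\delta,\ve,L,\cB$, where $\delta$ is small in terms of $q$. Every violating disc has $\delta s^\gamma\ge E_0$, so its radius is large. Choose one, $B(a,s)$, whose radius is less than twice the infimum of these radii, and put $\cE=\delta s^\gamma$. Then
\begin{equation}\label{minimal}
E(B(z,t))>(t/s)^\gamma\cE\qquad\text{if $z$ is a defect, $t\le s/2$ and }B(z,t)\subset\cB .
\end{equation}

\emph{Step 1: an annulus without defects.} For a disc $B(z,D)$ centered at a defect, consider the $M/12$ annuli
\[
\Bigl\{\tfrac14+\tfrac{3l}M\le\tfrac{|x-z|}D\le\tfrac14+\tfrac{3l+1}M\Bigr\},\qquad0\le l<M/12 .
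\]
If each contains a defect, the discs of radius $D/M$ about these defects are disjoint and lie in $B(z,D)$. One of them has excess at most $(12/M)E(B(z,D))$, and we pass to it. Start this process from $B(a,s/q)$. After $J$ passages, \eqref{minimal} gives $(qM^J)^{-\gamma}<(12/M)^J$, hence $2^J<q$.

So the process stops at a disc $B(z,D)\subset B(a,s/q)$ for which one of the annuli contains no defect. The ratio $s/D$ is at least $q$ and is bounded in terms of $q$. Let $A$ be the open middle third of that annulus. For small $\delta$ the radius $D$ is large, and
\begin{equation}\label{setup}
E(B(z,s/2))\le\cE,\qquad E(B(z,D/4))\ge\Bigl(\frac D{4s}\Bigr)^\gamma\cE,\qquad E_0\le\cE\le D^\gamma .
\end{equation}
Move $z$ to $0$, dilate by $\sqrt{\rho(z)}$ and divide $\rho$ by $\rho(z)$. This changes neither the normalized cells, nor $E$, nor $F$. Lengths change by less than one percent, which affects only the constants. So we assume $z=0$ and $\rho(0)=1$. The annulus $A/D$ has one of finitely many shapes.

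\emph{Step 2: the displacement.} Continuing $\Phi$ once around $A$ turns it into $\zeta\Phi+b$. Apply the rigidity theorem to five half-annuli, each obtained from the previous one by a quarter turn, and compare the rotations on the overlaps. By \eqref{dev} and $|\rho-1|\le CD/L$, a single rotation $\xi$ satisfies $\int|\nabla\Phi-\xi|^2\le C(\cE+D^4/L^2)$ on all five. Here $D^4/L^2\le CD^{2/3}$. The first and the last half-annulus coincide, so $|\zeta-1|^2D^2\le CD$, and $\zeta=1$.

Rotate the coordinates so that $\xi=\Id$, and put $u(x)=x-\Phi(x)$. Then $\nabla u$ and $\be_j(u)$ are single-valued on $A$, the period of $u$ is $-b\in\Lambda$, and
\begin{equation}\label{H1}
\int_A|\nabla u|^2\le C(\cE+D^4/L^2)\le CD .
\end{equation}

\emph{Step 3: $s$ is bounded in terms of $\delta$ and $q$.} By \eqref{H1}, $A$ contains a concentric ring $S$ of width $D^{1/2}$ with $\int_S|\nabla u|^2\le CD^{1/2}$. Let $\chi$ be a radial function which decreases from $1$ to $0$ across the middle third of $S$, with $|\nabla\chi|\le CD^{-1/2}$. Let $B$ be the disc bounded by the outer circle of this middle third. With $c_1,c_2$ uniform in the unit disc, put
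\[
w_j(x)=\be_j(x)\bigl((1-\chi(x))\,\be_j(-u(x))+\chi(x)c_j\bigr),\qquad x\in B^{++}.
\]
Outside $B$ we have $w_j=\be_j(\Phi)$, so $Y(w)=X$ there. Also $\mathbb P(|w_j(x)|<\tau)\le C\tau^2$: if $\chi(x)\le1/4$ then $|w_j(x)|\ge1/2$, and otherwise $w_j(x)$ has a bounded density. Moreover
\[
|\nabla w_j-i\sqrt\rho\,w_jk_j|\le C\bigl(D/L+|\nabla\chi|+(1-\chi)|\nabla u|\bigr).
\]
Since $u$ is affine on triangles of size comparable to $1$, taking suprema over discs of radius $6$ costs only a constant factor in $L^2$. Thus $\beta\le\bar\beta$, where $\bar\beta$ is nonrandom and $\int_{B^+}\bar\beta^2\le CD^{2/3}$; we may assume $\bar\beta\ge1/D$. By \eqref{random} and Lemma~\ref{real}, some admissible $Y$ with $Y\setminus B=X\setminus B$ has $E_Y(B^+)\le CD^{2/3}\log D$.

The disc $B$ contains $B(0,D/4)$, its radius exceeds $\cE\ge E(B^+)$, and it is not improvable. By \eqref{setup},
\[
\delta D^\gamma\le CD^{2/3}\log D+CD^\gamma/\log L .
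\]
For $L$ large in terms of $\delta$ this bounds $D$, and hence $s$, independently of $\ve$ and $L$.

Suppose now that the proposition is false. By the bound just proved, we can choose a sequence of counterexamples with $\delta\to0$, hence $s\to\infty$, in which $\ve$ is so small and $L$ so large that
\begin{equation}\label{tiny}
(\ve+1/\log L)\,s^{10}\le1 .
\end{equation}
Along a subsequence, $A/D$ is a fixed annulus $A_1$ and $s/D\to q'\in[q,\infty)$. By \eqref{tiny}, replacing $\rho$ by $1$ on $B(0,s/2)$ causes errors $o(1/D)$ in all the sums below, and we do so without further mention. For a fixed smooth function $\psi$ write $\psi_D=\psi(\cdot/D)$. The symbols $O(\cdot)$ may depend on $\psi$ and $q$.

\emph{Step 4: the equilibrium equations.} If $a$ is not a defect, then $E(a)=(I(V_a)-Q)-p(|V_a|-1)$. So either alternative in \eqref{hyp} improves \eqref{half} to
\[
|I(V_a)-Q|+\bigl||V_a|-1\bigr|\le C(E(a)+\ve).
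\]
For defects this is trivial. Hence
\begin{equation}\label{incomp}
\sum_{a\in X\cap B(0,s/2)}\bigl(|I(V_a)-Q|+\bigl||V_a|-1\bigr|\bigr)\le C\cE .
\end{equation}
This is the only use of \eqref{hyp}.

By optimality, $a$ minimizes $a'\mapsto\int_{W(a|X)}|x-a'|^r\rho^{1+r/2}dx$. This function is $C^1$ for every $r>0$, so $\int_{V_a}|y|^{r-2}y\,dy=O(1/L)$. The function $\phi=d(\cdot,X)^r$ is locally in $W^{1,1}$, with $\db\phi(a+y)=\frac r2|y|^{r-2}y$ on the cell of $a$. For $\psi\in C_c^\infty(B(0,q'/3))$ we have
\[
\int\bigl((\phi-p)\,\db\psi_D+\psi_D\,\db\phi\bigr)=0 .
\]
On each cell, expand $\psi_D$ about $a$ to second order and $\db\psi_D$ to first order. The terms containing $\psi_D(a)$ are negligible, as just seen. The terms containing second derivatives are integrals over $V_a$ of odd functions of size $O(D^{-2})$. They vanish for a regular hexagon, so they are $O(D^{-2}E(a)^{1/2})$. The remainders are $O(D^{-3})$. There are $O(D^2)$ cells, and $1+r/2=p/Q$. Therefore
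\[
\sum_a\Bigl(p\bigl(I(V_a)/Q-|V_a|\bigr)\db\psi_D(a)+\frac r2\,m(V_a)\,\partial\psi_D(a)\Bigr)=O(\cE^{1/2}/D).
\]
By \eqref{incomp},
\begin{equation}\label{equil}
\sum_am(V_a)\,\partial\psi_D(a)=O(\cE/D).
\end{equation}

Next we express areas and moments through $u$. Let $\psi\in C_c^\infty(A_1)$; by linearity we may take it real. Label the neighbors so that $\Phi(a_j)-\Phi(a)=\ell_j$, which is consistent on $A$ because $\zeta=1$. On either triangle $T$ adjacent to $[a,a_j]$,
\[
a_j-a=\ell_j+\nabla u|_T\,\ell_j+O(|\nabla u|_T|^2),\qquad|T|=\tfrac12+O(|\nabla u|_T|).
\]
For fixed $j$, each triangle is adjacent to exactly one edge $[a,a_j]$. By \eqref{H1} and \eqref{tiny}, $\int_A|\nabla u|^2\le C\cE$, and so
\[
\sum_a\psi_D(a)(a_j-a-\ell_j)=\int\psi_D\,\nabla u\,\ell_j+O(\cE),\qquad
\sum_a|\psi_D(a)|\,|a_j-a-\ell_j|^2=O(\cE).
\]
Let $\mathcal F$ stand for the area or for $m$. Let $\mathcal F'[\mathsf G]$ be the derivative at $t=0$ of its value on the cell of the lattice $(\Id+t\mathsf G)\Lambda$. Taylor's formula for $z\mapsto\mathcal F(V(z))$ gives
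\[
\sum_a\psi_D(a)\bigl(\mathcal F(V_a)-\mathcal F(H)\bigr)=\int\psi_D\,\mathcal F'[\nabla u]+O(\cE).
\]
Write $\mathsf Gx=g_1x+g_2\bar x$. For the area, $\mathcal F'[\mathsf G]=2\re g_1$. Since $m$ vanishes on regular hexagons, $m'[\mathsf G]$ depends only on $g_2$. Conjugating $\mathsf G$ by the rotation through $\pi/3$ multiplies both $g_2$ and $m$ by $e^{2\pi i/3}$. Hence $m'[\mathsf G]=c_*g_2$ for some $c_*\in\C$.

We check that $c_*\ne0$. Let $H_t$ be the cell of $\mathsf S_t\Lambda$, where $\mathsf S_t=\operatorname{diag}(e^t,e^{-t})$. Since $\mathsf S_\tau H_t$ is a fundamental domain of $\mathsf S_{t+\tau}\Lambda$, we have $I(H_{t+\tau})\le I(\mathsf S_\tau H_t)$, with equality at $\tau=0$. Thus $\frac d{dt}I(H_t)=r\re m(H_t)=rt\re c_*+O(t^2)$. But $I(H_t)-Q=\ex(H_t)\ge ct^2$ for small $t$, by Lemma~\ref{poly}. So $\re c_*>0$.

With \eqref{incomp} we obtain, for all $\psi\in C_c^\infty(A_1)$,
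\begin{equation}\label{lin}
\int\psi_D\re\partial u=O(\cE),\qquad
\sum_am(V_a)\psi_D(a)=c_*\int\psi_D\,\db u+O(\cE).
\end{equation}
Apply the second formula to $\partial\psi$ and use \eqref{equil}. For compactly supported $\psi$ whose gradient is supported in $A_1$, this gives
\begin{equation}\label{lin2}
\int\partial\psi_D\,\db u=O(\cE/D).
\end{equation}

\emph{Step 5: the lattice closes up.} Let $\Theta$ be real and smooth, equal to $|x|^2$ near the closed inner disc of $A_1$, and zero near and beyond its outer circle. Put $\eta=(\partial\db\Theta)_D$ and $v=(\partial^2\Theta)_D$. Then $\eta$ is real, equals $1$ near the inner circle of $A$ and vanishes near the outer one. The function $v$ is compactly supported in $A$, and $\partial\eta=\db v$. Stokes' formula, applied to $\eta\,du$ and to $v\,du$, gives
\[
|b|=2\Bigl|\int_A(\partial\eta\,\db u-\db\eta\,\partial u)\Bigr|,\qquad
\int_A\db v\,\partial u=\int_A\partial v\,\db u .
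\]
Since $\partial u=2\re\partial u-\overline{\partial u}$ and $\eta$ is real,
\[
\int_A\db\eta\,\partial u
=2\int_A\db\eta\,\re\partial u-\overline{\int_A\partial\eta\,\partial u}
=2\int_A\db\eta\,\re\partial u-\overline{\int_A\partial v\,\db u}.
\]
By \eqref{lin} and \eqref{lin2}, both terms on the right, as well as $\int_A\partial\eta\,\db u$, are $O(\cE/D)$. As $\cE\le D^\gamma$, we get $b\to0$. Since $b\in\Lambda$, eventually $b=0$, and $u$ is single-valued on $A$.

\emph{Step 6: erasing the defects.} After subtraction of their means, the functions $y\mapsto\cE^{-1/2}u(Dy)$ have norm at most $C$ in $H^1(A_1)$. Along a subsequence they converge to some $u_\infty$, weakly in $H^1$ and strongly in $L^2$. Consider also the functions of $y$ equal to $D\cE^{-1/2}m(V_a)/|V_a|$ when $Dy\in W(a|X)$. By \eqref{half} and \eqref{setup} they have norm at most $C$ in $L^2(B(0,q'/3))$. Let $g_\infty$ be a weak limit.

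Since $\cE^{1/2}/D\to0$, \eqref{equil} shows that $\partial g_\infty=0$ on the whole disc $B(0,q'/3)$. By the mean value property, $|g_\infty|\le C/q'$ on $B(0,1)$. Dividing \eqref{lin} by $D\cE^{1/2}$, we get
\[
\re\partial u_\infty=0,\qquad c_*\db u_\infty=g_\infty\qquad\text{on }A_1 .
\]
So the symmetric part of $\nabla u_\infty$ is at most $C/q'$. By Korn's inequality, $u_\infty$ is within $C/q'$, in $L^2(A_1)$, of a map $y\mapsto i\tau y+\text{const}$ with $\tau$ real and $|\tau|\le C$. A further rotation of the coordinates, through the angle $\tau\cE^{1/2}/D$, removes the term $i\tau y$. Far enough along the sequence there is thus a constant $u_0$ with
\[
\int_A\Bigl(|\nabla u|^2+\frac{q'^2}{D^2}|u-u_0|^2\Bigr)\le C\cE .
\]

Divide $A$ into $\lceil q'\rceil$ rings of equal width. On one of them, $S$, the integral is at most $C\cE/q'$. Define $\chi$ and $B$ from $S$ as in Step 3, now with $|\nabla\chi|\le Cq'/D$, and put
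\[
w_j(x)=\be_j\bigl(x-u_0-(1-\chi(x))(u(x)-u_0)\bigr).
\]
Then $|w_j|=1$, and $Y(w)=X$ on $B^{++}\setminus B$. As $u$ is piecewise affine, $\int_{B^+}\beta^2\le C\cE/q'+o(1)$. Apply Lemma~\ref{real}. Since $B$ is not improvable, \eqref{setup} and \eqref{tiny} give
\[
\Bigl(\frac D{4s}\Bigr)^\gamma\cE\le E(B^+)\le C\cE/q'+o(1).
\]
Divide by $\cE\ge E_0$ and pass to the limit. We get $q^{1-\gamma}\le q'^{\,1-\gamma}\le C$, with $C$ independent of $q$. For large $q$ this is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

Let $\delta,\ve$ be given by Proposition~\ref{key}. Put $R=C_3L\omega^{1/4}$, with $C_3$ to be chosen. The constants $c,C$ below may depend on $G$ but not on $C_3$. The rescaled set $(L/s_0)G$ contains at least $cL^2/R^2$ disjoint discs $\cB=B(y,4R)$. By \eqref{total}, at least half of them satisfy
\begin{equation}\label{box}
E(\cB)\le CR^2\omega=CC_3^2L^{1/2}(\log L)^{3/2}.
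\end{equation}
By Lemma~\ref{few}, only $O(L^{0.1})$ of these contain an improvable disc, and we discard them. At least $cC_3^{-2}(L/\log L)^{1/2}$ discs remain. We show that \eqref{hyp} fails in each of them. By \eqref{dict} and $L\approx n^{1/2}$, this proves the theorem with $\ve_0=\ve/2$.

Suppose that \eqref{hyp} holds in a remaining disc $\cB$, for arbitrarily large $L$. A defect in $B(y,3R)$ would give $E(\cB)>\delta L^{0.6\gamma}$ by Proposition~\ref{key}, contrary to \eqref{box}. So there is a developing map $\Phi$ on $B(y,2R)$, and by \eqref{dev},
\[
\int_{B(y,2R)}\Bigl(|\db\Phi|^2+\bigl(|\partial\Phi|-\sqrt\rho\bigr)^2\Bigr)\le CR^2\omega .
\]
Let $\Xi$ be the Cauchy transform of $1_{B(y,2R)}\db\Phi$. Then $\Phi-\Xi$ is holomorphic on this disc, and $\|\partial\Xi\|_{L^2(\C)}=\|\db\Xi\|_{L^2(\C)}\le CR\omega^{1/2}$. Hence the holomorphic function $\varphi(x)=\rho(y)^{-1/2}(\Phi-\Xi)'(y+Rx)$ satisfies
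\[
\Bigl\|\,|\varphi|-\sqrt{\rho(y+R\,\cdot)/\rho(y)}\,\Bigr\|_{L^2(B(0,2))}\le C\omega^{1/2}.
\]
In particular $|\varphi|\to1$ in $L^2(B(0,2))$, and by Montel's theorem uniformly on $B(0,1)$. For large $L$, the function $\log\rho(y+R\,\cdot)$ is therefore within $C\omega^{1/2}$, in $L^2(B(0,1))$, of the harmonic function $2\log|\varphi|+\log\rho(y)$.

Integrate against $\Delta\psi$, for a fixed nonnegative $\psi\in C_c^\infty(B(0,1))$ with integral $1$. Since $\Delta\log\rho$ has constant sign and modulus at least $cL^{-2}$,
\[
cC_3^2\omega^{1/2}=c\,\frac{R^2}{L^2}\le\Bigl|\int\psi(x)\,R^2(\Delta\log\rho)(y+Rx)\,dx\Bigr|\le C\omega^{1/2}.
\]
This is false if $C_3$ is large enough. \qed

\begin{Remarks}
(a) By Lemma~\ref{delone}, a ball of radius $cn^{-1/2}$ about a codepoint contains no other codepoint. So Theorem~\ref{lower} shows that the condition $n^{1/d}s_n\to\infty$ cannot be omitted from Theorem~\ref{mean}.

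(b) We do not determine the exact order of the number of exceptional cells, nor do we decide \eqref{conj} where $\log h$ is harmonic or when $d\ge3$. Gersho's conjecture on the shape of \emph{most} cells in dimension $d\ge3$ is a separate question; see \cite{AI}.
\end{Remarks}

\begin{thebibliography}{99}
\small
\bibitem{AI} Ayd{\i}n, A. D. and Iacobelli, M. (2026). Local crystallization in three-dimensional quantization. arXiv:2610.28547.
\bibitem{BC} Bourne, D. P. and Cristoferi, R. (2021). Asymptotic optimality of the triangular lattice for a class of optimal location problems. \emph{Comm. Math. Phys.} \textbf{387}.
\bibitem{BPT} Bourne, D. P., Peletier, M. A. and Theil, F. (2014). Optimality of the triangular lattice for a particle system with Wasserstein interaction. \emph{Comm. Math. Phys.} \textbf{329}.
\bibitem{DCL} De Giorgi, E., Carriero, M. and Leaci, A. (1989). Existence theorem for a minimum problem with free discontinuity set. \emph{Arch. Rational Mech. Anal.} \textbf{108}.
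\bibitem{DFP} Delattre, S., Fort, J.-C. and Pag\`es, G. (2004). Local distortion and $\mu$-mass of the cells of one dimensional asymptotically optimal quantizers. \emph{Comm. Statist. Theory Methods} \textbf{33}.
\bibitem{DGLP} Delattre, S., Graf, S., Luschgy, H. and Pag\`es, G. (2004). Quantization of probability distributions under norm-based distortion measures. \emph{Statist. Decisions} \textbf{22}.
\bibitem{FT} Fejes T\'oth, L. (1972). \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}, 2nd ed. Springer.
\bibitem{FP} Fort, J.-C. and Pag\`es, G. (2002). Asymptotics of optimal quantizers for some scalar distributions. \emph{J. Comput. Appl. Math.} \textbf{146}.
\bibitem{FJM} Friesecke, G., James, R. D. and M\"uller, S. (2002). A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.} \textbf{55}.
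\bibitem{Ge} Gersho, A. (1979). Asymptotically optimal block quantization. \emph{IEEE Trans. Inform. Theory} \textbf{25}.
\bibitem{GL} Graf, S. and Luschgy, H. (2000). \emph{Foundations of Quantization for Probability Distributions}. Lecture Notes in Math. \textbf{1730}. Springer.
\bibitem{GLP} Graf, S., Luschgy, H. and Pag\`es, G. (2012). The local quantization behavior of absolutely continuous probabilities. \emph{Ann. Probab.} \textbf{40} 1795--1828.
\bibitem{Gr99} Gruber, P. M. (1999). A short analytic proof of Fejes T\'oth's theorem on sums of moments. \emph{Aequationes Math.} \textbf{58}.
\bibitem{Gr01} Gruber, P. M. (2001). Optimal configurations of finite sets in Riemannian 2-manifolds. \emph{Geom. Dedicata} \textbf{84}.
\bibitem{Gr04} Gruber, P. M. (2004). Optimum quantization and its applications. \emph{Adv. Math.} \textbf{186}.
\bibitem{HKL} Hardt, R., Kinderlehrer, D. and Lin, F.-H. (1988). Stable defects of minimizers of constrained variational principles. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{5}.
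\bibitem{Kl} Kloeckner, B. (2012). Approximation by finitely supported measures. \emph{ESAIM Control Optim. Calc. Var.} \textbf{18}.
\bibitem{TCL} Tisdell, J. E., Choksi, R. and Lu, X. Y. (2025). On the number of defects in optimal quantizers on closed surfaces: the hexagonal torus. arXiv:2503.22680.
\bibitem{Zhu} Zhu, S. (2017). Asymptotic local uniformity of the quantization error for Ahlfors--David probability measures. arXiv:1708.07657.
\end{thebibliography}

\end{document}
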